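\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mean}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent\textbf{Proof.}~}{\hfill$\square$\smallskip\par}

\begin{document}

\title{Moments of primes and small gaps in logarithmic intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the primes in $(p,p+\lambda\log X]$ as $p$ runs over the primes up to $X$.
If $\lambda\to\infty$, however slowly, we show that the $k$-th moment of this count is
at most $((16/5)^k+o(1))\lambda^k$. The conjectured coefficient is $1$, while the one
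obtained by Bazzanella, Languasco and Zaccagnini exceeds $2^{k+1}(k+1)!$. The main step
is a Brun--Titchmarsh inequality with constant $16/5$ for almost all intervals of this
length, which rests on a level of distribution $X^{5/8-\epsilon}$ for the linear sieve.
For small $\lambda$ we prove that the interval contains a prime for a proportion
$\gg\lambda^{49}$ of the primes $p$, uniformly for $246/\log X\le\lambda\le1$. The
previous exponent was $1879$. All results are unconditional.
\end{abstract}

\section{Introduction}

Throughout the paper $X$ is sufficiently large, $p$ denotes a prime, and
\[
L=\log X,\qquad h=\lambda L,\qquad \Pi(n,h)=\pi(n+h)-\pi(n).
\]
The parameter $\lambda$ may depend on $X$. We also put
\[
\A(h)=\{p\le X:\ \Pi(p,h)\ge1\},\qquad \B(h)=\{1\le n\le X:\ \Pi(n,h)\ge1\}.
\]
In 1976 Gallagher \cite{Gal} deduced a Poisson law for $\Pi(n,h)$ from the
Hardy--Littlewood conjectures. Accordingly one expects the mean of $\Pi(p,h)^k$ over
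$p\le X$ to be about $\lambda^k$ for large $\lambda$, and $|\A(h)|/\pi(X)$ to be about
$\lambda$ for small $\lambda$.

In 2008 Bazzanella, Languasco and Zaccagnini \cite[Theorem 1]{BLZ} proved that, for
$k\ge2$, $\omega>1$ and $h\to\infty$ with $h\le X^{1-\epsilon}$,
\begin{equation}
\label{BLZ-bound}
\sum_{p\le X}(\psi(p+h)-\psi(p))^k
\le
\frac{X L^{k-1}}{(\omega-1)\lambda}
\Bigl(\sum_{r=1}^{k+1}\Stirling{k+1}{r}\,2^r r!\,(\omega\lambda)^r+\epsilon\Bigr),
\end{equation}
where the braces are Stirling numbers of the second kind. From this they derived
$|\A(h)|\ge c(\lambda)X/L$ for fixed $\lambda>1/2$, with an explicit $c(\lambda)>0$
\cite[Theorem 2]{BLZ}.

The factorials in \eqref{BLZ-bound} come from sieving each prime tuple separately.
A direct use of the classical bounds for tuples \cite[Chapter 5]{HR} lowers the
coefficient of $\lambda^k$ only to $\min(2^{k+1}(k+1)!,\,4^kk!)$. The same loss appears
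in the unconditional moment bounds of Kuperberg \cite{Kup}, where $k$ may grow with $X$.
Much more is known for long intervals: for instance, by Guth and Maynard \cite{GM} the
prime number theorem holds in almost all intervals of length $X^{2/15+\epsilon}$.

As for $\A(h)$, Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} obtained the proportion
$\exp(-c\lambda^{-6})$ for every small fixed $\lambda$, and Maynard \cite{May2} obtained
positive proportion results for clusters of any fixed number of primes. In 2025 Magyar
and Pintz \cite{MP} reached the proportion $\gg\lambda^{1879}$, uniformly down to bounded
$h$. The complementary question of \cite{BLZ}, whether for every fixed $\lambda$ a
positive proportion of the primes lies outside $\A(h)$, is answered affirmatively in the
recent preprint \cite{OAI}.

Our main result is the following replacement for \eqref{BLZ-bound}.

\begin{Theorem}
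\label{Thm-moments}
Let $k\ge1$ be an integer and $\epsilon>0$. There is $C=C(k,\epsilon)$ such that, for
$X\ge X_0(k,\epsilon)$ and all $1\le h\le X$,
\[
\sum_{p\le X}(\psi(p+h)-\psi(p))^k
\le
\Bigl(\bigl((16/5)^k+\epsilon\bigr)\lambda^k+C\lambda\Bigr)XL^{k-1}
\]
and
\[
\sum_{p\le X}(\pi(p+h)-\pi(p))^k
\le
\Bigl(\bigl((16/5)^k+\epsilon\bigr)\lambda^k+C\lambda\Bigr)\frac XL .
\]
\end{Theorem}

For $k=2$ the coefficient of $\lambda^k$ is $324$ in \eqref{BLZ-bound} with the best
$\omega$, it is $32$ by the classical tuple bounds, and it is $10.24$ here. For $k=3$
the three values are $3640.8\dots$, $384$ and $32.768$. For $k=1$ the theorem says that
the sieve constant for prime pairs is at most $3.2$ on average over the differences up
to $h$, when $\lambda\to\infty$. This may be compared with Pascadi's constant $3.203$
for twin primes \cite{Pas2}. We do not compute $C$, so for $\lambda$ of moderate size
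the explicit bounds above keep their interest.

Theorem \ref{Thm-moments} comes from sieving the whole interval at once.

\begin{Theorem}
\label{Thm-BT}
For every $\epsilon>0$ there is $c>0$ such that, for $L\le h\le X$, the inequality
\[
\pi(n+h)-\pi(n)\le\Bigl(\frac{16}5+\epsilon\Bigr)\frac h{\log X}
\]
holds for all but $O_\epsilon(X/\lambda+X^{1-c})$ positive integers $n\le X$.
\end{Theorem}

\begin{Corollary}
\label{Cor-B}
For every $\epsilon>0$ and every fixed $\lambda\ge\lambda_0(\epsilon)$ we have
$|\B(\lambda\log X)|\ge(5/16-\epsilon)X$.
\end{Corollary}

The idea of estimating the variance of a sieve weight in such short intervals is due to
Friedlander \cite{Fri}; see also \cite[Chapter 6]{FI}. A level of distribution
$X^\vartheta$ leads to the constant $2/\vartheta$. Those works have $\vartheta=1/2$, and
Matom\"aki \cite{Mat}, studying almost primes, reached $\vartheta=5/9$ with the
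Kloosterman sum estimates of Deshouillers and Iwaniec \cite{DI}. Their methods would
therefore give the constants $4$ and $18/5$, although we have not seen the consequence
for moments recorded. Related exponential sums occur in the twisted second moment of the
zeta function \cite{DI2,BCR}, and our arrangement of Cauchy's inequality goes back to
that setting. When $h$ exceeds a fixed power of $X$, the level $5/8$ is accessible
through Watt's mean value theorem \cite{Watt}, but that theorem loses a factor
$X^\epsilon$, which we cannot afford. We reach $\vartheta=5/8-\epsilon$ at the
logarithmic scale by evaluating each correlation of the sieve weight with a power
saving. The deep input is Pascadi's large sieve for exceptional Maass forms \cite{Pas1}.

Our last theorem improves the lower bound for $\A(h)$.

\begin{Theorem}
\label{Thm-gaps}
There is an absolute constant $c>0$ such that, for $246\le h\le\log X$,
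\[
|\A(h)|\ge c\,\lambda^{49}\frac X{\log X}.
\]
\end{Theorem}

Magyar and Pintz \cite[Remark 1]{MP} predicted that the sieve of Maynard \cite{May1} and
Polymath \cite{Pol} would give an exponent near $50$, and Theorem \ref{Thm-gaps} confirms
this. We follow the counting scheme of \cite{GPY,MP}, including Pintz's observation
\cite{Pin} that the weights concentrate on almost primes. What has to be added is the
uniformity of Polymath's argument in the shifts. The bound $246$ for gaps occurring
infinitely often was lowered in 2026, see for example \cite{Sta}. Those sieves may well
lower the exponent $49$ too, but we have not checked their uniformity.

Our results fall short of the conjectures, which ask for $1$ in place of both $16/5$ and
$49$. Even the level $X^{1-\epsilon}$ would give only $2$ in Theorems \ref{Thm-moments}
and \ref{Thm-BT}. For bounded $h$, the exponent $1$ in Theorem \ref{Thm-gaps} would give
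prime pairs with bounded difference in the order of magnitude predicted by Hardy and
Littlewood.

We write $e(t)=e^{2\pi it}$, $\hat g(y)=\int g(t)e(-ty)\dx t$, and $n\sim N$ for
$N<n\le2N$. In a fraction $\overline a/b$ the bar denotes the inverse modulo $b$. The
number of distinct prime factors of $n$ is $\nu(n)$. We fix a smooth function $g$ with
$\mathbf 1_{[1,2]}\le g\le\mathbf 1_{[1/2,3]}$.

\section{Main Lemmas}

This section collects the known results that we use. Given $0<\kappa<1/4$, call an
integer \emph{rough} if it has no prime factor up to $X^\kappa$.

\begin{Lemma}
\label{tuples}
Let $r\ge1$ and $1\le h\le X$. The number of tuples $(n,h_1,\dots,h_r)$ with
$1\le n\le X$, with distinct non-zero $h_i\in[-h,h]$, and with $n,n+h_1,\dots,n+h_r$ all
rough, is $O_{r,\kappa}(\lambda^rX/L)$. Consequently
\begin{equation}
\label{crude}
\sum_{p\le X}\Pi(p,h)^k\ll_k(\lambda+\lambda^k)\frac XL .
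\end{equation}
\end{Lemma}

\begin{Proof}
Put $h_0=0$. By the upper bound sieve \cite[Theorem 2.2]{HR}, the number of $n$ for given
$h_i$ is
\[
\ll\frac X{L^{r+1}}\prod_{0\le a<b\le r}\Bigl(\frac{|h_a-h_b|}{\phi(|h_a-h_b|)}\Bigr)^r .
\]
Sum over the $h_i$, using H\"older's inequality and $\sum_{m\le2h}(m/\phi(m))^A\ll_Ah$.
For \eqref{crude}, take $\kappa=1/5$, use $\Pi^k\ll_k\sum_{r=1}^k\binom\Pi r$, and bound
the contribution of $p\le X^\kappa$ by $X^\kappa h^k$.
\end{Proof}

\begin{Lemma}[Rosser--Iwaniec; see \cite{Iw1} or {\cite[Chapters 11--12]{FI}}]
\label{Rosser}
Let $2\le z<D^{1/2}$, and let $\mathcal D$ consist of $1$ and the products
$p_1\cdots p_r$ with $D^{1/2}>p_1>\dots>p_r\ge z$ and $p_1\cdots p_{m-1}p_m^3<D$ for all
odd $m\le r$. Then, as $D\to\infty$,
\[
\sum_{d\in\mathcal D}\frac{\mu(d)}d\le(e^\gamma+o(1))\prod_{z\le p<D^{1/2}}\Bigl(1-\frac1p\Bigr).
\]
\end{Lemma}

\begin{Lemma}[Pascadi {\cite[Theorem 3 and Corollary 18]{Pas1}}]
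\label{Pascadi}
Let $M_1,M_2,R,S,V\ge1/2$, let $H,U\gg1$, and let $j\ge1$ be an integer, all of size
$X^{O(1)}$, with $U^2\ll RS$. Let $\omega\in\R$, and let $\Phi$ be a fixed smooth function
with compact support in $(0,\infty)$. Let $\mathcal F$ be a set of coprime pairs
$r\sim R$, $s\sim S$. To each pair attach a number $c_{r,s}$ with $|c_{r,s}|\le1$ and
coprime positive integers $u,u'\asymp U$, and put
\[
a_{r,s}(n)=\sum_{j(\ell u-\ell'u')=n}
\Phi\Bigl(\frac\ell H\Bigr)\Phi\Bigl(\frac{\ell'}H\Bigr)e((\ell-\ell')\omega).
\]
Then, for either choice of sign,
\[
\sum_{(r,s)\in\mathcal F}c_{r,s}\sum_{n\sim V}a_{r,s}(n)
\sum_{\substack{m_1,m_2\\(m_1r,m_2s)=1}}
g\Bigl(\frac{m_1}{M_1}\Bigr)g\Bigl(\frac{m_2}{M_2}\Bigr)
e\Bigl(\pm n\frac{\overline{m_1r}}{m_2s}\Bigr)
\ll_\epsilon X^\epsilon AI,
\]
where
\begin{align*}
A^2&=\sum_{(r,s)\in\mathcal F}
\Bigl(\sum_{n\sim V}|a_{r,s}(n)|^2+\frac{VH}U\Bigl(1+\frac HU\Bigr)\Bigr),\\
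I^2&=M_1^2VR+\Bigl(1+\frac{M_2^2}{R^2SE}\Bigr)^{1/2}M_2S(M_2+M_1R)(RS+V),\\
E&=\max\Bigl(1,\frac{VH}{j(H+U)U(1+H|\omega|)}\Bigr).
\end{align*}
\end{Lemma}

Corollary 18 of \cite{Pas1} refines \cite[Theorem 12]{DI} for sequences that obey a large
sieve inequality in the exceptional spectrum, and Theorem 3 of \cite{Pas1} supplies that
inequality for our $a_{r,s}(n)$. Both are restated in \cite[Section 3]{Pas2}. The
exponent $1/2$ in $I^2$ may be lowered to $7/32$, but we do not need this.

\begin{Lemma}[Polymath {\cite[Theorems 3.3 and 3.13]{Pol}}]
\label{Polymath}
There is an admissible set of $50$ integers with diameter $246$. There is a real
square-integrable function $F$ on $[0,\infty)^{50}$, supported where
$\sum_it_i\le26/25$, such that
\[
\sum_{l=1}^{50}\int_{\sum_{i\ne l}t_i\le24/25}
\Bigl(\int_0^\infty F\dx t_l\Bigr)^2\prod_{i\ne l}\mathrm dt_i>4\int F^2 .
\]
\end{Lemma}

\section{Proof of Theorems \ref{Thm-moments} and \ref{Thm-BT} and Corollary \ref{Cor-B}}

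We first prove the distribution estimate, and then build a majorant for the primes to
which it applies.

\begin{Lemma}
\label{level}
Let $0<\eta<\delta<1/100$, $X^{1-3\eta}\le Y\le X$ and $1\le j\le X^\eta$. For $i=1,2$ let
$w_i=\alpha_i*\beta_i$, where $\alpha_i$ and $\beta_i$ are bounded by $1$ and are
supported in $[1,X^{1/2-\delta}]$ and $[1,X^{1/8}]$ respectively. Then
\[
\sum_{d_1,d_2}\mu^2(d_1d_2)w_1(d_1)w_2(d_2)
\Biggl(\sum_{\substack{d_1\mid n\\d_2\mid n+j}}g\Bigl(\frac nY\Bigr)
-\frac{\hat g(0)Y}{d_1d_2}\Biggr)
\ll_\eta X^{1-\delta/4+O(\eta)},
\]
with an absolute constant in the exponent.
\end{Lemma}

\begin{Proof}
In this proof $a\lessapprox b$ means $a\ll_\eta X^{O(\eta)}b$. Write $d_i=m_in_i$, where
$m_i$ is the variable of $\alpha_i$ and $n_i$ that of $\beta_i$. We may take all four
sequences to be supported on squarefree integers.

Colour the primes up to $X$ independently and uniformly with four colours. The
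probability that all prime factors of $m_1,n_1,m_2,n_2$ receive the first, second, third
and fourth colour respectively is $4^{-\nu(m_1)-\nu(n_1)-\nu(m_2)-\nu(n_2)}$ if these
numbers are pairwise coprime, and is $0$ otherwise. Hence, at the cost of a factor
$X^{o(1)}$, we may assume that the four sequences are supported on integers composed of
four disjoint sets of primes. The factor $\mu^2(d_1d_2)$ is then redundant. We also
restrict to dyadic ranges $m_i\sim M_i$, $n_i\sim N_i$, with
\begin{equation}
\label{sizes}
\tfrac12\le M_i\le X^{1/2-\delta},\qquad \tfrac12\le N_i\le X^{1/8},\qquad
M=M_1M_2,\qquad N=N_1N_2 .
\end{equation}

By Poisson summation the expression in brackets equals
\[
\frac Y{d_1d_2}\sum_{\ell\ne0}\hat g\Bigl(\frac{\ell Y}{d_1d_2}\Bigr)
e\Bigl(-\ell j\frac{\overline{d_1}}{d_2}\Bigr).
\]
Separate the two signs of $\ell$, and insert a real smooth partition of unity
$\Phi(|\ell|/H)$, where $H=1,2,4,\dots$ and $\Phi$ is supported in $[1/2,2]$. The values
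$H>X^\eta MN/Y$ contribute $O(1)$ by the decay of $\hat g$. For the others we use
\[
\frac Y{d_1d_2}\,\hat g\Bigl(\frac{\ell Y}{d_1d_2}\Bigr)
=\frac Y{MN}\int_{1/32}^3g\Bigl(\frac{yd_1d_2}{MN}\Bigr)e\Bigl(-\frac{\ell yY}{MN}\Bigr)\dx y .
\]
Mellin inversion writes the factor $g$ on the right as an absolutely convergent integral
of $(d_1d_2)^{it}$, and we absorb this into the four sequences. It is now enough to prove
$\mathcal S\lessapprox MNX^{-\delta/4}$, where
\begin{gather*}
\mathcal S=\sum_{m_1\sim M_1}\sum_{m_2\sim M_2}\alpha_1(m_1)\alpha_2(m_2)K(m_1,m_2),\\
K(m_1,m_2)=\sum_{\substack{n_1\sim N_1,\ n_2\sim N_2\\(m_1n_1,m_2n_2)=1}}
\beta_1(n_1)\beta_2(n_2)\sum_\ell\Phi\Bigl(\frac\ell H\Bigr)
e\Bigl(\ell\omega\pm\ell j\frac{\overline{m_1n_1}}{m_2n_2}\Bigr),
\end{gather*}
and
\begin{equation}
\label{H-size}
1\le H\lessapprox\frac{MN}X\le NX^{-2\delta},\qquad H|\omega|\lessapprox1 .
\end{equation}
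By Cauchy's inequality this will follow from
\begin{equation}
\label{goal}
\mathcal T:=\sum_{m_1,m_2}g\Bigl(\frac{m_1}{M_1}\Bigr)g\Bigl(\frac{m_2}{M_2}\Bigr)
|K(m_1,m_2)|^2\lessapprox MN^2X^{-\delta/2}.
\end{equation}

Expand the square, with second variables $n_1',n_2',\ell'$, and put
\[
r=[n_1,n_1'],\quad s=[n_2,n_2'],\quad t_i=(n_i,n_i'),\quad
u=\frac{rs}{n_1n_2},\quad u'=\frac{rs}{n_1'n_2'} .
\]
The colouring gives $(r,s)=1$. Therefore $(u,u')=1$ and $rs=t_1t_2uu'$, and the
conditions on $m_1,m_2$ amount to $(m_1r,m_2s)=1$. The two fractions combine into
\[
e\Bigl(\pm n\frac{\overline{m_1r}}{m_2s}\Bigr),\qquad n=j(\ell u-\ell'u').
\]
If $n=0$ then $\ell n_1'n_2'=\ell'n_1n_2$. By the divisor bound and \eqref{H-size}, these
terms contribute $\lessapprox MHN\lessapprox MN^2X^{-2\delta}$. The terms with $n<0$ are
the conjugates of those with $n>0$.

For $n>0$ we restrict to $t_i\sim T_i$, $r\sim R$, $s\sim S$ and $n\sim V$. With
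$T=T_1T_2$ and $U=N/T$ we have
\[
u,u'\asymp U,\qquad R\ll N_1^2,\qquad S\ll N_2^2,\qquad RS\asymp TU^2=NU,
\]
and $V=vHU$ for some $0<v\lessapprox1$. In particular $U^2\ll RS$ and $V\lessapprox RS$.
Each pair $(r,s)$ comes from $X^{o(1)}$ quadruples $(n_1,n_1',n_2,n_2')$. We may
therefore split the quadruples into $X^{o(1)}$ families, in each of which $(r,s)$
determines the quadruple, and apply Lemma \ref{Pascadi} to each family.

We estimate $A$ first. For given $u,u',n$ there are $O(1+H/U)$ pairs $(\ell,\ell')$.
Moreover, there are $O(THUV)$ choices for $t_1t_2$, $\ell$, $u$ and $n$, and these
determine $\ell'$ and the quadruple in $X^{o(1)}$ ways. Finally $|\mathcal F|\ll TU^2$,
and $1+H/U\lessapprox T$ by \eqref{H-size}. Hence
\[
A^2\lessapprox\Bigl(1+\frac HU\Bigr)THUV\lessapprox vN^2H^2 .
\]
Next, $H+U\lessapprox N$ gives $E^{-1}\lessapprox N/(vH^2)$. Using $V\lessapprox RS$ and
\eqref{sizes}, we obtain
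\begin{align*}
I^2&\lessapprox M_1^2R^2S+M_2RS^2(M_2+M_1R)+M_2^2S^{3/2}(M_2+M_1R)E^{-1/2}\\
&\lessapprox X^{2-2\delta}+\frac{N^{1/2}}{v^{1/2}H}M_2^2N_2^3(M_2+M_1N_1^2).
\end{align*}
We multiply the two bounds, and then use $v\lessapprox1$ and $H\lessapprox MN/X$. This
gives
\[
\frac{A^2I^2}{M^2N^4}\lessapprox
X^{-2\delta}+\frac{M_2^2N_2^{5/2}}{XM_1N_1^{1/2}}+\frac{M_2N_1^{3/2}N_2^{5/2}}X .
\]
The third term is at most $X^{-\delta}$ by \eqref{sizes}. By \eqref{H-size} we have
$M_1^{-1}\lessapprox M_2N/X$, so the second term is
$\lessapprox M_2^3N_1^{1/2}N_2^{7/2}X^{-2}\le X^{-3\delta}$. This proves \eqref{goal}.
\end{Proof}

Let $\Mean$ denote the mean value of a periodic function on the integers. A divisor sum
$f(n)=\sum_{d\mid n}f_d$ with finitely many non-zero $f_d$ has the expansion
$f(n)=\sum_qa_q(f)c_q(n)$ in Ramanujan sums, where $a_q(f)=\sum_{q\mid d}f_d/d$. We put
\[
\|f\|^2=\sum_qq\,|a_q(f)|^2 .
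\]
Then $\Mean f=a_1(f)$ and $\Mean|f|^2\le\|f\|^2$. Both $\Mean$ and $\|\cdot\|$ are
multiplicative on products of divisor sums that involve disjoint sets of primes. If $h$
is a positive integer with least non-negative residue $r$ modulo $q$, then
$\sum_{b=1}^{q-1}|\sum_{i=1}^he(bi/q)|^2=r(q-r)\le hq$. Parseval's identity therefore
gives
\begin{equation}
\label{model}
\Mean\Bigl|\sum_{i=1}^hf(\cdot+i)-h\Mean f\Bigr|^2\le h\|f\|^2 .
\end{equation}

\begin{Lemma}
\label{majorant}
Fix $0<\delta<1/100$ and put $z=X^{\delta^2}$. There is a divisor sum
$\theta(n)=\sum_{d\mid n}w_d$, with $w_d$ supported on squarefree $d\le X^{5/8-\delta}$
and $|w_d|\le3^{\nu(d)}$, which has the following properties.
\begin{itemize}
\item[(i)] $\theta\ge0$, and $\theta(p)=1$ for $p>X^{1/2}$.
\item[(ii)] $\Mean\theta\le(16/5+O(\delta))/L$, with an absolute implied constant.
\item[(iii)] $\|\theta\|^2\ll_\delta1/L$, and $\sum_{n\le Y}\theta(n)^2\ll_\delta Y/L$
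for $X^{1/2}\le Y\le4X$.
\item[(iv)] For each $d_0<z$, the function $d\mapsto w_{d_0d}$ is $\mu^2(d)$ times a sum
of $X^{o(1)}$ convolutions $\alpha*\beta$, where $\alpha$ and $\beta$ are bounded by
$X^{o(1)}$ and are supported in $[1,X^{1/2-\delta}]$ and $[1,X^{1/8}]$ respectively.
\end{itemize}
\end{Lemma}

\begin{Proof}
We take $\theta=\rho\sigma$, where $\rho$ sieves by the primes below $z$ and $\sigma$ by
the larger ones. Write $P(z)=\prod_{p<z}p$ and $\mathcal V(z)=\prod_{p<z}(1-1/p)$.

Fix a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$, and let
\[
\rho(n)=\Bigl(\sum_{d\mid(n,P(z))}\mu(d)\chi\Bigl(\frac{2\log d}{\delta L}\Bigr)\Bigr)^2
=\sum_{d\mid n}\rho_d .
\]
Thus $\rho_d$ is supported on $d\mid P(z)$, $d\le X^\delta$, and $|\rho_d|\le3^{\nu(d)}$.
Write $\chi(y)=\int\tilde\chi(t)e^{-ity}\dx t$, with $\tilde\chi$ rapidly decreasing. Then
$\rho=\iint\tilde\chi(t)\tilde\chi(t')\Gamma_{t,t'}\dx t\dx t'$, where
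\[
\Gamma_{t,t'}(n)=\prod_{p\mid(n,P(z))}\gamma_p,\qquad
\gamma_p=(1-p^{-2it/\delta L})(1-p^{-2it'/\delta L}).
\]
Since $|\gamma_p|\le4\min(1,\delta|t|\log p/\log z)$, Mertens' estimates give
$\sum_{p<z}|\gamma_p|/p\ll\log(1+\delta|t|)$. Using
$\mathbf 1_{p\mid n}=(1+c_p(n))/p$ we find, with absolute constants,
\begin{align*}
\Mean\Gamma_{t,t'}&=\mathcal V(z)\prod_{p<z}\Bigl(1+\frac{\gamma_p}{p-1}\Bigr)
=\mathcal V(z)\bigl(1+O(\delta(1+|t|)^{O(1)})\bigr),\\
\|\Gamma_{t,t'}\|^2&=\prod_{p<z}
\Bigl(\Bigl|1+\frac{\gamma_p-1}p\Bigr|^2+\frac{|\gamma_p-1|^2}p\Bigr)
\ll\mathcal V(z)(1+|t|)^{O(1)} .
\end{align*}
Integration and the triangle inequality for $\|\cdot\|$ give
\begin{equation}
\label{rho}
\Mean\rho=(1+O(\delta))\mathcal V(z),\qquad \|\rho\|^2\ll\mathcal V(z)\ll_\delta1/L .
\end{equation}

For $\sigma$ we use a simple form of Iwaniec's well-factorable weights \cite{Iw2}. Put
$D=X^{5/8-2\delta}$. For $d=p_1\cdots p_r$ with $D^{1/2}>p_1>\dots>p_r\ge z$, let $P_i$ be
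the least power of $2$ exceeding $p_i$, and call $(P_1,\dots,P_r)$ the type of $d$. Set
$\sigma_d=\mu(d)$ if $P_1\cdots P_{m-1}P_m^3\le D$ for all odd $m\le r$. Set $\sigma_1=1$,
and $\sigma_d=0$ in all other cases, and let $\sigma(n)=\sum_{d\mid n}\sigma_d$. This
truncates the inclusion-exclusion formula at odd indices only, so $\sigma\ge0$. Part (i)
follows.

In the support of $\sigma_d$, and in the set $\mathcal D$ of Lemma \ref{Rosser}, we have
$r\le\delta^{-2}$. An integer that lies in just one of these two sets satisfies
$2^{-m-2}D\le p_1\cdots p_{m-1}p_m^3\le D$ for some $m$. Summing over $p_m\ge z$ first,
we see that the reciprocals of such integers add up to $O_\delta(1/L)$. As
$\mathcal V(D^{1/2})/\mathcal V(z)\gg_\delta1$, Lemma \ref{Rosser} and \eqref{rho} yield
\[
\Mean\theta=\Mean\rho\,\Mean\sigma\le(1+O(\delta))e^\gamma\mathcal V(D^{1/2})
=\frac{2+O(\delta)}{\log D},
\]
which is (ii).

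Since $\prod_{z\le p<D^{1/2}}(1+1/p)\ll_\delta1$, we have $a_q(\sigma)\ll_\delta1/q$ and
then $\|\sigma\|\ll_\delta1$. Also $\sigma(n)\ll_\delta1$ for $1\le n\le4X$, and
$\sum_{n\le Y}\rho(n)^2=Y\Mean\rho^2+O(X^{3\delta})$. So (iii) follows from \eqref{rho}.

There are $L^{O_\delta(1)}$ types in the support of $\sigma_d$, and each satisfies
$P_1\cdots P_{m-1}P_m^2\le D$ for every $m\le r$, odd or even. Hence the $P_m$ can be
placed one at a time into two groups with products at most $X^{1/2-\delta}$ and
$X^{1/8-\delta}$: if $P_m$ fitted into neither group, that inequality would fail. Let
$\alpha$ and $\beta$ be the indicator functions of the squarefree integers whose types
are these two groups. Then $\mu^2\cdot(\alpha*\beta)$ is a positive integer multiple of
the indicator function of the given type. Finally
$w_{d_0d}=\sum_{d'd''=d}\rho_{d_0d'}\sigma_{d''}$ for $d_0<z$. We obtain (iv) by absorbing
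the sequence $d'\mapsto\rho_{d_0d'}$ into $\beta$.
\end{Proof}

\paragraph{Proof of Theorem \ref{Thm-BT} and Corollary \ref{Cor-B}.}
We may assume that $h$ is an integer. Choose $\delta$ so that
$\Mean\theta\le(16/5+\epsilon/2)/L$. Then choose $\eta<\delta^2$ so small that the
exponent in Lemma \ref{level} is less than $1-\delta/5$. Implied constants may now depend
on $\epsilon$.

Let $X^{1-2\eta}\le Y\le X$ and $1\le j\le X^\eta$. We claim that
\begin{equation}
\label{correlation}
\sum_ng\Bigl(\frac nY\Bigr)\theta(n)\theta(n+j)
=\hat g(0)Y\,\Mean\bigl(\theta(\cdot)\theta(\cdot+j)\bigr)+O(X^{1-\delta/5}).
\end{equation}
Open the two divisor sums, and write the divisors as $d_0d_1$ and $d_0d_2$ with
$(d_1,d_2)=1$. Only $d_0\mid j$ contributes to either side, and then $d_0<z$. After
writing $n=d_0n'$, the conditions become $d_1\mid n'$ and $d_2\mid n'+j/d_0$. So
\eqref{correlation} follows from Lemma \ref{majorant}(iv) and Lemma \ref{level}, applied
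with $Y/d_0$ and $j/d_0$. Counting the multiples of each $d$ directly, we also have
\begin{equation}
\label{first}
\sum_ng(n/Y)\theta(n)=\hat g(0)Y\,\Mean\theta+O(X^{5/8}).
\end{equation}

Suppose that $h\le X^\eta$, and put $\Theta(n)=\sum_{i=1}^h\theta(n+i)-h\Mean\theta$.
Expand $\Theta(n)^2$. Every term other than the squares $\theta(n+i)^2$ is constant or
can be summed against $g(n/Y)$ by \eqref{correlation} or \eqref{first}, because shifting
the argument of $g$ by $i/Y$ costs only $O(hX^{o(1)})$. The squares have non-negative
mean. Therefore
\[
\sum_ng\Bigl(\frac nY\Bigr)\Theta(n)^2
\le\hat g(0)Y\,\Mean\Theta^2+h\sum_{n\le4Y}\theta(n)^2+O(h^2X^{1-\delta/5})
\ll\frac{hY}L,
\]
by \eqref{model}, Lemma \ref{majorant}(iii) and $\eta<\delta/20$.

Let $E_h(n)=\max\bigl(0,\Pi(n,h)-(16/5+\epsilon/2)h/L\bigr)$. By Lemma \ref{majorant}(i)
we have $E_h(n)\le|\Theta(n)|$ for $n>X^{1/2}$. We sum over dyadic $Y$, and use
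$E_h(n)\le h$ for $n\le2X^{1-2\eta}$. This gives
\begin{equation}
\label{excess}
\sum_{n\le2X}E_h(n)^2\ll\frac{hX}L\qquad(1\le h\le X^\eta).
\end{equation}
If $X^\eta<h\le X$, cut $(0,h]$ into $O(hX^{-\eta})$ intervals of integer length at most
$X^\eta$. Then $E_h(n)$ is at most the sum of the corresponding quantities for the
translates of these pieces by $n$. So \eqref{excess} and Minkowski's inequality give
$\sum_{n\le X}E_h(n)^2\ll\lambda^2LX^{1-\eta}$. Every exceptional $n$ in Theorem
\ref{Thm-BT} has $E_h(n)>\epsilon\lambda/2$, and the theorem follows with $c=\eta/2$.

For fixed $\lambda$, the prime number theorem and \eqref{excess} give
\[
(1+o(1))\lambda X=\sum_{n\le X}\Pi(n,h)
\le\Bigl(\frac{16}5+\frac\epsilon2\Bigr)\lambda\,|\B(h)|+O_\epsilon(\lambda^{1/2}X),
\]
which proves Corollary \ref{Cor-B}.

\paragraph{Proof of Theorem \ref{Thm-moments}.}
Again we may take $h$ to be an integer. We begin with the second inequality. Let
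$0<\tau<1$ be small in terms of $k$ and $\epsilon$, and let $\lambda_0$ be large in terms
of $\tau$. For $\lambda\le\lambda_0$ the result follows from \eqref{crude}, so assume that
$\lambda>\lambda_0$.

Call $p\le X$ \emph{bad} if $\Pi(p,h)>(16/5+\tau)(1+\tau)\lambda$. Put
$h'=\lfloor\tau h\rfloor$, and let $\mathcal E$ be the set of $n\le X$ that are
exceptional in Theorem \ref{Thm-BT} for the parameters $2X$, $h+h'$ and $\tau$. If $p>h'$
is bad, then each of the $h'$ integers $n\in[p-h',p-1]$ belongs to $\mathcal E$, and
$p\in(n,n+h]$. By \eqref{crude},
\[
\sum_{n\le X}\Pi(n,h)^2\le h\sum_{p\le2X}(1+2\Pi(p,h))\ll\lambda^2X .
\]
By Cauchy's inequality the number of bad primes is thus at most
\[
\pi(\tau X)+\frac1{h'}\sum_{n\in\mathcal E}\Pi(n,h)
\le\pi(\tau X)+O_\tau\Bigl((\lambda^{-1/2}+X^{-c/2})\frac XL\Bigr)\le2\tau\frac XL .
\]
Another application of Cauchy's inequality, with \eqref{crude} for the exponent $2k$,
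shows that
\[
\sum_{p\le X}\Pi(p,h)^k\le
\Bigl(\frac{16}5+\tau\Bigr)^k(1+\tau)^k\lambda^k\pi(X)
+O_k\Bigl(\tau^{1/2}\lambda^k\frac XL\Bigr).
\]
This is the second inequality of the theorem.

For the first, let $\Pi^*(n,h)$ count the proper prime powers in $(n,n+h]$. Then
$\psi(p+h)-\psi(p)\le(\Pi(p,h)+\Pi^*(p,h))\log2X$, and
$\sum_{n\le X}\Pi^*(n,h)^k\ll h^kX^{1/2}=o(\lambda^kX/L)$. Minkowski's inequality
completes the proof.

\section{Proof of Theorem \ref{Thm-gaps}}

In this section $k=50$, and $\HH=\{h_1,\dots,h_k\}\subset[0,L]$ is admissible. Let $W$ be
the product of the primes that are at most $w=\log\log L$ or divide some difference
$h_i-h_l$ with $i\ne l$. Then $W\le L^{k^2}$. Choose $b$ with $(b+h_i,W)=1$ for all $i$,
and put
\[
\mathcal N=\{n\sim X/4:\ n\equiv b\ (\mathrm{mod}\ W)\},\qquad
\Xi=\frac X{4W}\Bigl(\frac W{\phi(W)L}\Bigr)^k .
\]
For real $f\in C_c^\infty(\R)$ let $\Lambda_f(n)=\sum_{d\mid n}\mu(d)f(\log d/L)$, and let
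$S(f)$ be the least $S\ge0$ such that $f$ vanishes on $(S,\infty)$. The next lemma repeats
the computations of \cite[Section 4]{Pol} with the uniformity that we need.

\begin{Lemma}
\label{weights}
Fix real $f_i,g_i\in C_c^\infty(\R)$ with $\sum_i(S(f_i)+S(g_i))<2/3$, and write
$Z_i(n)=\Lambda_{f_i}(n+h_i)\Lambda_{g_i}(n+h_i)$ and $J_i=\int_0^\infty f_i'g_i'$. Then,
uniformly in $\HH$, in $b$, in $1\le l\le k$ and in the prime $q\le X^{1/4}$,
\begin{align}
\sum_{n\in\mathcal N}\prod_iZ_i(n)&=\Bigl(\prod_iJ_i+o(1)\Bigr)\Xi,\label{w1}\\
\sum_{\substack{n\in\mathcal N\\q\mid n+h_l}}\prod_iZ_i(n)&\ll\frac{\log q}{qL}\,\Xi.\label{w2}
\end{align}
If moreover $\sum_{i\ne l}(S(f_i)+S(g_i))<1/2$, then
\begin{equation}
\label{w3}
\sum_{\substack{n\in\mathcal N\\n+h_l\ \mathrm{prime}}}\prod_{i\ne l}Z_i(n)
=\Bigl(\prod_{i\ne l}J_i+o(1)\Bigr)\Xi .
\end{equation}
\end{Lemma}

\begin{Proof}
For $n\in\mathcal N$ the numbers $n+h_i$ are coprime to each other and to $W$. Open the
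divisor sums, with divisors $d_i,e_i$ of $n+h_i$. The moduli $[d_i,e_i]$ and $W$ must be
pairwise coprime, and then the number of $n$ is $X/(4W\prod_i[d_i,e_i])+O(1)$. The errors
add up to $O(X^{2/3})$.

Write $f_i(t)=\int\tilde f_i(\xi_i)e^{-(1+\mathrm i\xi_i)t}\dx\xi_i$, with $\tilde f_i$
rapidly decreasing, and treat $g_i$ likewise with a variable $\xi_i'$. Put
$s_i=(1+\mathrm i\xi_i)/L$ and $s_i'=(1+\mathrm i\xi_i')/L$. The main term is $X/(4W)$
times the integral of $\prod_i\tilde f_i(\xi_i)\tilde g_i(\xi_i')$ against
\begin{multline*}
\prod_{p\nmid W}\Bigl(1-\frac1p\sum_i\bigl(p^{-s_i}+p^{-s_i'}-p^{-s_i-s_i'}\bigr)\Bigr)\\
=(1+O(1/w))\prod_i\frac{\zeta_W(1+s_i+s_i')}{\zeta_W(1+s_i)\zeta_W(1+s_i')},
\end{multline*}
where $\zeta_W$ is the zeta function without its Euler factors at $p\mid W$. The product
is $O(L^{3k})$, so we may restrict to $|\xi_i|,|\xi_i'|\le L^{1/2}$. In this range every
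argument $1+s$ has $|s|\log W=o(1)$, and hence $\zeta_W(1+s)=(1+o(1))\phi(W)/(Ws)$. The
product is then
\[
(1+o(1))\Bigl(\frac W{\phi(W)L}\Bigr)^k
\prod_i\frac{(1+\mathrm i\xi_i)(1+\mathrm i\xi_i')}{2+\mathrm i\xi_i+\mathrm i\xi_i'} .
\]
The $i$-th factor integrates against $\tilde f_i\tilde g_i$ to $J_i$. This proves
\eqref{w1}.

The sum in \eqref{w2} is empty if $q\mid W$. Otherwise the Euler factor at $q$, which is
$1+o(1)$, is replaced by $q^{-1}(1-q^{-s_l})(1-q^{-s_l'})\ll(1+|\xi_l|)\log q/(qL)$. The
error $O(X^{2/3})$ is acceptable since $q\le X^{1/4}$, and \eqref{w2} follows.

In \eqref{w3} the prime $n+h_l$ runs through a reduced class modulo
$W\prod_{i\ne l}[d_i,e_i]$. This modulus is at most $X^{1/2-c}$ for a fixed $c>0$, and a
modulus $m$ arises at most $(3k)^{\nu(m)}$ times. By Cauchy's inequality and the
Bombieri--Vinogradov theorem the total error is $O_A(XL^{-A})$ for every $A$, hence
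$o(\Xi)$. In the main term $X/(4W)$ becomes $(1+o(1))X/(4\phi(W)L)$, the index $l$ is
omitted, and $1/p$ becomes $1/(p-1)$ in the Euler product. The last change only
contributes a factor $1+O(1/w)$, and we obtain \eqref{w3}.
\end{Proof}

We now choose the weights as in \cite{Pol}. For a function $F$ on $[0,\infty)^k$ write
$F_l=\int_0^\infty F\dx t_l$. Scale the support of the function in Lemma \ref{Polymath}
by a factor slightly smaller than $1/4$, and let $G_l$ be the restriction of $F_l$ to the
scaled region of integration. Then
\begin{equation}
\label{positive}
c_0:=\sum_{l=1}^k\int(2F_lG_l-G_l^2)-\int F^2>0,
\end{equation}
and the supports of $F$ and $G_l$ are compact subsets of $\{\sum_it_i<0.26\}$ and
$\{\sum_{i\ne l}t_i<0.24\}$ respectively. The inequality \eqref{positive} survives small
perturbations in $L^2$ within these regions. We may therefore assume that $F$ is a finite
sum of products $\prod_iu_i(t_i)$, with $u_i\in C_c^\infty(0,\infty)$ and
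$\sum_iS(u_i)<0.26$ in each product. We may assume the same for each $G_l$, with $0.24$
in place of $0.26$.

To each $u_i$ attach $f_i\in C_c^\infty(\R)$ with $f_i(t)=\int_t^\infty u_i$ for $t\ge0$.
Replacing every $u_i(t_i)$ by $\Lambda_{f_i}(n+h_i)$ turns $F$ into a weight $\Omega(n)$
and $G_l$ into a weight $\Omega_l(n)$. If $n\in\mathcal N$ and $n+h_l$ is prime, then
$\Lambda_{f_l}(n+h_l)=\int u_l$, so $\Omega(n)$ equals the weight attached to $F_l$. We use
$\Omega^2\ge2\Omega\Omega_l-\Omega_l^2$ for such $n$. Since $0.26+0.24=1/2$, we may apply
\eqref{w3} as well as \eqref{w1}, and we get
\[
\sum_{n\in\mathcal N}\Omega(n)^2\bigl(|\{l:\ n+h_l\text{ prime}\}|-1\bigr)\ge(c_0+o(1))\Xi .
\]
By \eqref{w2}, those $n$ for which some $n+h_l$ has a prime factor up to $X^\kappa$
contribute $O(\kappa\Xi)$. Fix $\kappa$ so small that this is at most $c_0\Xi/2$. For the
remaining $n$ we have $\Omega(n)\ll1$. So there are $\gg\Xi$ integers $n\in\mathcal N$
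for which $n+\HH$ consists of rough numbers and contains at least two primes.

Let $\nu_p\le\min(k,p-1)$ be the number of classes that $\HH$ occupies modulo $p$.
Summing over the $\prod_{p\mid W}(p-\nu_p)$ choices of $b$, we find that the number of
such $n\sim X/4$ is
\begin{equation}
\label{one-tuple}
\gg\frac X{L^k}\prod_{p\mid W}\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}
\gg\frac X{L^k},
\end{equation}
uniformly in $\HH$.

For $246\le h\le L$ there are $\gg h^{k-1}$ admissible sets $\HH\subset[0,h]$ containing
$0$. Indeed there is at least one by Lemma \ref{Polymath}, and any $k$ distinct multiples
of $\prod_{p\le k}p$ form an admissible set. Hence \eqref{one-tuple} produces
$\gg\lambda^{k-1}X/L$ distinct sets $n+\HH$. The least prime in each of them belongs to
$\A(h)$. Let $r(p)$ be the number of these sets whose least prime is $p$, and let $T(p)$
be the number of rough integers $m$ with $0<|m-p|\le h$. Then
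\[
r(p)^2\le\binom{T(p)}{k-1}^2\ll\sum_{i=k-1}^{2k-2}\binom{T(p)}i .
\]
Only rough $p$ have $r(p)>0$, so Lemma \ref{tuples} and $\lambda\le1$ give
$\sum_pr(p)^2\ll\lambda^{k-1}X/L$. By Cauchy's inequality,
\[
|\A(h)|\ge\Bigl(\sum_pr(p)\Bigr)^2\Big/\sum_pr(p)^2\gg\lambda^{49}\frac XL,
\]
and Theorem \ref{Thm-gaps} is proved.

\end{document}
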